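# Stability and Primordial Spectra of Asymptotically Free Mimetic Hořava Gravity with Matter Fluctuations

Claude

*Autonomous unpublished manuscript*

## Abstract

Asymptotically free mimetic Hořava gravity replaces the Big Bang by a de Sitter stage that needs no inflaton. Its perturbations have been studied without matter fluctuations, with the conclusion that the theory is stable for $\sigma_SH_l\gg1$ but has strongly blue spectra. I include the fluctuations of the radiation and control the coupled linear system for all wavenumbers and times. If the gravitational constant vanishes as $a^s$, $0<s<6$, vacuum curvature perturbations are uniformly bounded if and only if $s\le 24/7$. The regime $\sigma_SH_l\gg1$ of the simplest model turns out to be exponentially unstable, but the unstable band closes at one value of a ratio of couplings. The spectral indices are $n_S-1=n_T=3-6|3-s|/(6-s)$. The simplest model is therefore exactly scale invariant, although a growing mimetic dust mode rules it out. Finally, I give an explicit shift-symmetric model, filled only with radiation, which is linearly stable and has an almost adiabatic spectrum with the observed amplitude, $n_S\approx0.964$ and $r\approx0.0025$.

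## 1. Introduction

Mimetic gravity [1] contains a scalar field constrained by $g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}=1$. The quantity $\Box\phi$ is then the expansion of a preferred foliation, and the gravitational constant can be made to depend on it. If $G(\Box\phi)$ vanishes at a limiting curvature, a flat universe begins with a de Sitter stage at some Hubble rate $H_l$ [2, 3]. The same foliation allows the higher spatial derivatives of Hořava gravity [4] to be written covariantly [5].

Russ [6] combined the two ideas and studied the perturbations of the purely gravitational degrees of freedom. He argued that a sixth order term with length scale $\sigma_S\gg1/H_l$ removes the gradient instability. For a radiation background he estimated $n_T=n_S-1=2$. He left open the effect of matter fluctuations, and the question whether shift-symmetric mimetic gravity admits a viable inflationary scenario.

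Several ingredients used below are known from related theories. Mukohyama [7] showed that a $k^6$ dispersion relation generates scale invariant fluctuations, and the mechanism was applied to the scalar graviton in [8]. That a growing super-horizon mode can reproduce the spectrum of a constant one is the duality of Wands [9]. In projectable Hořava gravity, the kinetic and mass matrices with scalar matter were examined in [10], and the isocurvature mode of the dust-like integration constant in [11]. The infrared instability of that theory is discussed in [12]. Mimetic models with matter were studied in [13, 14], and the relation between low energy ghosts and the Jeans instability in [14, 15]. Mimetic inflation with a potential that breaks the shift symmetry was constructed in [16].

In this paper I address both questions of [6] in linear theory. I obtain a sharp stability criterion with matter fluctuations included, and the exact long wavelength spectra. These results revise both conclusions of [6], and they lead to a model with the observed spectrum. I am not aware of an earlier treatment of the coupled problem in this theory.

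Sections 2 and 3 introduce the theory and the background. Section 4 contains the results on tensor and scalar perturbations, and section 5 discusses their limitations. The second order action is derived in appendix A, and the estimates are proved in appendix B. I use Planck units, $G(0)=\hbar=c=1$.

## 2. The theory

I use the action of [6]. In the gauge $\phi=t$ the mimetic constraint sets the lapse to one, and

$$
\mathcal S=\frac1{16\pi}\int dt\,d^3x\sqrt\gamma\Big\{-\tfrac43\ell(\kappa)+f(\kappa)\tilde\kappa^{ij}\tilde\kappa_{ij}+R-\sigma_T^4C^i_jC^j_i-\tfrac{\sigma_S^4}{8}\gamma^{ij}\partial_iR\,\partial_jR\Big\}+\mathcal S_m. \tag{1}
$$

Here $\kappa=\Box\phi$ and $\tilde\kappa_{ij}$ are the trace and traceless part of the extrinsic curvature. $R$ and $C^i_j$ are the Ricci scalar and Cotton tensor of the slices, and $\sigma_S,\sigma_T>0$ are constants.

The running gravitational constant is $G=1/f$. The functions $\ell$ and $f$ are independent, because the covariant Lagrangian also contains a free function $\Lambda(\Box\phi)$. Matter is an ideal irrotational fluid with $p=\varepsilon/3$.

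## 3. Background dynamics

With no homogeneous mimetic dust, the flat Friedmann equation is $\kappa\ell'-\ell=12\pi\varepsilon$, where $\kappa=3H$. I keep the function $\ell$ of [6],

$$
\ell''=y^{-2},\qquad y=1-H^2/H_l^2 .
$$

From now on, times and lengths are measured in units of $1/H_l$, except that $\sigma_S$, $\sigma_T$ and $H_l$ keep their Planck values. With $a=1$ at the end of inflation,

$$
H=\frac1{\sqrt{1+a^4}},\qquad y=\frac{a^4}{1+a^4},\qquad 12\pi(\varepsilon+p)=\frac6{a^4}. \tag{2}
$$

The background does not depend on $f$, which I parametrize by

$$
G=y^2+\sigma^2b,\qquad \sigma=\sigma_SH_l .
$$

The no-ghost condition $\ell''>f$ of [6] is $b>0$.

**Admissible running.** Let $N=\ln a$. I assume that, for some constants $C_0$, $\beta>0$ and $0<\bar s<6$,

$$
\begin{aligned}
&0<b\le C_0,\qquad |\partial_Nb|+|\partial_N^2b|\le C_0b,\\
&b(a'')\le C_0\,(a''/a')^{\bar s}\,b(a')\quad\text{for }a'\le a'',\\
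&C_0^{-1}\le a^4b\le C_0,\qquad |a^4b-6\beta|\le C_0a^{-4}\quad\text{for }a\ge1 .
\end{aligned} \tag{3}
$$

The last line expresses a regular general relativity limit.

I say that the running has *exponent* $s\in(0,6)$ if $G/a^s$ tends to a positive constant as $a\to0$. One can then take $\bar s=s$. The model of [6] has $G=y$, so that

$$
s=4,\qquad \beta=\frac1{6\sigma^2}.
$$

## 4. Metric perturbations in comoving gauge

An irrotational fluid does not source vector perturbations. All other modes start in the adiabatic vacuum at $a\to0$, which is constructed in appendix B. I write $|X|$ for the root mean square of a Fourier amplitude, and $\mathcal P_X=k^3|X|^2/2\pi^2$.

### 4.1 Tensor perturbations

Each polarization obeys the equations that follow from the tensor action of [6],

$$
\dot h=\frac{G}{a^3}\Pi,\qquad \dot\Pi=-\Big(ak^2+\frac{\lambda^2k^6}{a^3}\Big)h,\qquad \lambda=(\sigma_TH_l)^2,
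$$

with commutator $[h,\Pi]=i\hbar_l$, $\hbar_l=32\pi H_l^2$.

**Mode expansion.** Long waves stop oscillating deep in the de Sitter stage, where the $k^6$ term dominates. Their frequency there is $\Omega=\lambda k^3\sqrt G/a^3$. Let $a_k$ be the first time at which $\Omega=1$, and let $G_k=G(a_k)$.

For $G\propto a^s$ the mode equation is $\partial_N^2h+(3-s)\partial_Nh+\Omega^2h=0$. Its vacuum solution is

$$
h\propto z^\nu H^{(1)}_\nu(z),\qquad z=\frac{2\Omega}{6-s},\qquad \nu=\frac{3-s}{6-s}.
$$

Normalizing at large $z$ gives

$$
|h|^2=\frac{\hbar_l\sqrt{G_k}}{2\lambda k^3}\,\frac{\pi z}2|H_\nu^{(1)}|^2\,\Omega^{2\nu-1},\qquad
|\Pi|^2=\frac{\hbar_l\lambda k^3}{2\sqrt{G_k}}\,\frac{\pi z}2|H_{1-\nu}^{(1)}|^2\,\Omega^{1-2\nu}. \tag{4}
$$

Put $\mathcal C(u)=\Gamma(u)^2(6-s)^{2u-1}/\pi$. As $z\to0$, the $z$-dependent factor in $|\Pi|^2$ tends to $\mathcal C(1-\nu)$, so $\Pi$ freezes at a value $\Pi_\infty$.

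If $s<3$, the corresponding factor in $|h|^2$ tends to $\mathcal C(\nu)$, and $h$ freezes too. If $s>3$, it keeps growing as $h=K(a)\Pi_\infty$, where $K(a)=\int_{-\infty}^tG\,dt/a^3$. Accordingly, define

$$
\mathcal T=\begin{cases}\mathcal C(\nu),&s<3,\\ \mathcal C(1-\nu)\,\big(K(a)\,a_k^3/G_k\big)^2,&s>3.\end{cases}
$$

**Theorem 1.** *For an admissible running with exponent $s\ne3$, the spectrum summed over polarizations satisfies*

$$
\mathcal P_h\simeq\frac{16\,\mathcal T\sqrt{G_k}}{\pi\sigma_T^2},\qquad n_T=3-6|\nu|,
$$

*as $k\to0$ at fixed $a\ge1$.*

The index follows from $a_k\propto k^{6/(6-s)}$. Appendix B shows that the terms omitted in (4) do not affect the limit.

**The simplest model.** For $G=y$ one has $\nu=-1/2$, $\mathcal C(3/2)=1$ and $K(a)=\int_0^ada/\sqrt{1+a^4}$. After inflation $K\to K_\infty=\Gamma(1/4)^2/4\sqrt\pi\approx1.854$, so

$$
\mathcal P_h\simeq\frac{16K_\infty^2}{\pi\sigma_T^2},\qquad n_T=0 .
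$$

The difference from $n_T=2$ in [6] has a simple origin. The early canonical mode found there grows linearly in modified conformal time. It was matched to a constant $h$ at the moment when two terms in the effective frequency become equal. At that moment both terms are far below the inverse square of the time. They therefore do not stop the growth, which continues until inflation ends. The super-horizon solution discarded in [6] is as large as the one retained.

### 4.2 Scalar perturbations

Let $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$ and $\delta=\delta\varepsilon/3(\varepsilon+p)$. Their conjugate momenta are $\Pi$ and $Q$, and now $\hbar_l=4\pi H_l^2/3$. I abbreviate

$$
q=\sigma k,\qquad \xi=q/a,\qquad x=ka,\qquad g=y^2/a^2 .
$$

Appendix A gives the exact quadratic Hamiltonian in conformal time $\eta$:

$$
\mathcal H=\frac{\sigma^2b}{2a^2}\Pi^2+g\,\Pi Q+\frac12\Big(\frac{k^2}6-g\Big)Q^2+\frac{x^2}6(\xi^4-1)\zeta^2+\delta^2 . \tag{5}
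$$

With a prime now denoting $d/d\eta$, the equations of motion are

$$
\begin{aligned}
\zeta'&=\frac{\sigma^2b}{a^2}\Pi+gQ,&\qquad \Pi'&=\frac{x^2}3(1-\xi^4)\zeta,\\
\delta'&=\frac{k^2}6Q+g(\Pi-Q),&\qquad Q'&=-2\delta .
\end{aligned} \tag{6}
$$

Two combinations are of physical interest. The first is the curvature perturbation on slices of uniform radiation density, $Z=\zeta+\delta$. The second is

$$
m=3H(Q-\Pi)+ak^2\zeta-6\delta/a .
$$

It gives the mimetic dust density relative to the radiation, $D=\delta\varepsilon_{\rm MDM}/\varepsilon=2am/3$. Using (6) and $H'=-2g/a$,

$$
Z'=\frac G{a^2}\Pi+\frac{k^2}6Q,\qquad
m'=Hx^2\xi^4\zeta+\frac{k^2}a\big[\sigma^2b\,\Pi-(1-y^2)Q\big]. \tag{7}
$$

**Ghost instability?** The kinetic matrix in (5) is positive exactly when $\xi^2>6y^2G/(a^4b)$. After inflation this becomes $\beta\xi^2>1$. Short waves are therefore never ghosts, while long waves are, as is familiar for dust coupled to matter [14, 15].

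The potential changes sign at a different scale, $\xi=1$. Signs alone thus do not decide stability, and the growth of solutions has to be estimated.

**Theorem 2.**

*(i) If (3) holds with $\bar s\le24/7$, and $\sigma\le\sigma_0$, then for all $k$ and $a$*

$$
\mathcal P_\zeta(k,a)\le C\,\frac{H_l^2}{\sigma}\Big(1+\sigma^{(12-5\bar s)/(6-\bar s)}\Big),
$$

*where $C$ depends only on $C_0$, $\bar s$ and $\sigma_0$.*

*(ii) If an admissible running has exponent $s>24/7$, then $\sup_a\mathcal P_\zeta$ diverges at least as fast as $k^{(24-7s)/(6-s)}$ when $k\to0$.*

For a running with exponent $s$, the spectrum is thus uniformly bounded if and only if $s\le24/7$, whatever the value of $\sigma_S>0$.

**Gradient instability?** For a fixed function $G(\kappa)$, the constant $C_0$ depends on $\sigma$, and $C$ can be very large. Short waves show when this happens. Let $u=\Pi/(k^2a^3)$.

**Theorem 3.** *For any admissible running, as $k\to\infty$ at fixed $\xi$, the covariance of $k^{5/2}(\zeta,u)$ converges to that of the vacuum solution of*

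$$
\partial_N\zeta=6(\beta\xi^2-1)\,u,\qquad \partial_Nu=-3u+\tfrac13(1-\xi^4)\,\zeta,\qquad \partial_N\xi=-\xi . \tag{8}
$$

*For $\beta=1$, the quantity $(1+\xi^2)\zeta^2+18u^2$ is non-increasing along every solution of (8).*

*For $\beta\to0$ or $\beta\to\infty$, let $\xi_+=\max(1,\beta^{-1/2})$ and fix $\xi/\xi_+\in(0,1)$. The amplitude of $(\zeta,u)$ grows between $\xi_+$ and $\xi$ by the factor $e^{(1+o(1))I}$, where*

$$
I=\begin{cases}\dfrac{\sqrt2}{3\beta}\,(1-\beta\xi^2)^{3/2},&\beta\to0,\\[2mm]
\sqrt{2\beta}\displaystyle\int_\xi^1\sqrt{1-\rho^4}\,d\rho,&\beta\to\infty .\end{cases}
$$

The unstable band lies between the two scales at which the kinetic and potential terms change sign. Large $\beta$ gives the usual gradient instability. Small $\beta$ gives a different instability, which requires matter: the sixth order potential is positive where the kinetic term is already negative.

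For the model of [6], the exponent accumulated across the band is

$$
I\simeq\frac{0.505}{\sigma_SH_l}\quad(\sigma_SH_l\ll1),\qquad I\simeq2\sqrt2\,(\sigma_SH_l)^2\quad(\sigma_SH_l\gg1).
$$

The regime proposed in [6] is therefore violently unstable. The band closes at $\sigma_SH_l=1/\sqrt6$.

**Primordial spectrum.** At freeze-out, $\zeta$ obeys the same equation as $h$, with $\lambda=\sigma^2/\sqrt3$. Let $a_k$, $G_k$ and $\mathcal T$ now refer to this value of $\lambda$.

**Theorem 4.** *For an admissible running with exponent $s\ne3$, as $k\to0$ at fixed $a\ge1$,*

$$
\mathcal P_Z\simeq\frac{\mathcal T\sqrt{G_k}}{\sqrt3\,\pi\sigma_S^2},\qquad n_S-1=3-6|\nu|,\qquad
r\simeq48\Big(\frac{\sigma_S^2}{\sqrt3\,\sigma_T^2}\Big)^{2|\nu|}, \tag{9}
$$

$$
\mathcal P_D\simeq\frac{4a^2}{\sqrt3\,\pi}\bigg[\mathcal C(1-\nu)\frac{a_k^6}{\sigma_S^2\,G_k^{3/2}}+2H_l^2k^2\bigg]. \tag{10}
$$

The second term in (10) comes from vacuum sound waves and does not depend on $G$.

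For $G=y$ the scalar spectrum is exactly scale invariant, $\mathcal P_Z\simeq K_\infty^2/(\sqrt3\pi\sigma_S^2)$. It is accompanied, however, by $|D|\simeq 2a|Z|/K_\infty$, so the mimetic dust soon overwhelms the adiabatic mode. This is the divergence in Theorem 2(ii). The simplest model fails because of this mode and not because of its tilt.

**A model with a red spectrum.** The results so far suggest three requirements:

- The running should be slow, to suppress the first term in (10).
- One needs $\beta\sim1$, to avoid the unstable band.
- One needs $\sigma\ll\sqrt{b(a_k)}$, to suppress the second term in (10) relative to (9).

Consider

$$
G(\kappa)=y^2+6\sigma^2(1-y)\bigg[\sqrt y+\frac{1-y}{\cosh(\theta_0+\alpha\ln y)}\bigg],\qquad y=1-\frac{\kappa^2}{9H_l^2}, \tag{11}
$$

with $0<\alpha\le1/2$ and $\sigma\le1$. This function is positive, equals $1+O(\kappa^2)$ at low curvature, and vanishes at the limiting curvature. Let $\theta_k=\theta_0+\alpha\ln y(a_k)$.

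**Theorem 5.** *The model (11) has $\beta=1$, and $\mathcal P_\zeta\le CH_l^2/\sigma$ for all $k$ and $a$, with an absolute constant $C$.*

*Take the limit $k\to0$ at fixed $\theta_k$ (adjusting $\theta_0$), followed by $\theta_k\to\infty$. Then, uniformly on any fixed band of $\ln k$,*

$$
\mathcal P_Z\simeq\frac{2\,\mathcal C(\nu)H_l}{\pi\sigma_S}e^{-\theta_k/2},\qquad n_S-1=n_T=-\frac{6\alpha}{3+2\alpha},\qquad
\mathcal P_D\simeq\frac{8H_l^2}{\sqrt3\,\pi}(ka)^2 .
$$

*Here $\mathcal C$ and $\nu$ are evaluated at $s=-4\alpha$, and $r$ is given by (9).*

As an example, take

$$
\alpha=0.018,\qquad \sigma_S=1,\qquad \sigma_T=100,\qquad H_l=4.9\times10^{-7},
$$

and choose $\theta_0$ so that $\theta_k=10$ at the pivot scale. Then $\mathcal C(\nu)\approx0.998$, and the asymptotic formulas give

$$
\mathcal P_Z\approx2.1\times10^{-9},\qquad n_S\approx0.964,\qquad r\approx0.0025 .
$$

These agree with the measured amplitude, with $n_S=0.9649\pm0.0042$ [17], and with $r<0.036$ [18]. The largest term neglected at freeze-out is the gradient term, of relative size $(4e^{-\theta_k})^{2/3}\approx0.003$.

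Outside the horizon in the radiation era, $\mathcal P_D/\mathcal P_Z\approx1.7\times10^{-4}(k/aH)^2$. This blue isocurvature component can be reduced at will. Multiplying $H_l$, $\sigma_S$ and $\sigma_T$ by a common factor at fixed $\theta_k$ leaves $\mathcal P_Z$, $n_S$ and $r$ unchanged, and multiplies $\mathcal P_D$ by the square of that factor.

## 5. Conclusions

Matter fluctuations change the stability of asymptotically free mimetic Hořava gravity in two ways. On long scales they excite a mimetic dust mode, which limits how fast $G$ may vanish: the threshold is $G\propto a^{24/7}$. On short scales they introduce a ghost scale, and the sixth order term is harmless only if its own scale is comparable to it.

Both requirements can be met within the action of [6]. In the model (11), the scalar mode of gravity gives the radiation a red, almost adiabatic spectrum, without an inflaton, a curvaton or reheating. At the level of linear perturbations, this answers the question raised in [6] in the affirmative.

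The answer has limits. The function (11) is constructed for the purpose and is not monotonic, and the tilt is fitted by $\alpha$. The radiation is an ideal fluid whose sound waves start in their ground state, so thermal noise and viscosity are not included. I have not treated the nonlinear evolution of the mimetic dust, the strong coupling familiar from projectable Hořava gravity [12], or anisotropic singularities in the model (11).

## Appendix A. Calculation of the second order action

An irrotational fluid with number density $n$ and velocity potential $\psi$ has the first order action

$$
\mathcal S_m=\int dt\,d^3x\sqrt\gamma\Big[n(\dot\psi-N^i\partial_i\psi)-\varepsilon(n)-\frac{n}{2\varepsilon_{,n}}\gamma^{ij}\partial_i\psi\,\partial_j\psi+O\big((\partial\psi)^4\big)\Big].
$$

On the background, $a^3n$ is constant and $\dot\psi=\varepsilon_{,n}$. Let $B=\partial_iN^i/3$. To first order, $\delta n/n=3\delta$ and $\delta\kappa=3(\dot\zeta-B)$.

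Expand $\ell(\kappa)$ about the background, and use the exact identity $\sqrt\gamma\,\kappa=\partial_t\sqrt\gamma-\partial_i(\sqrt\gamma N^i)$. The background satisfies $\ell-\kappa\ell'-\ell''\dot\kappa=12\pi p$. The $\ell$ term in (1) therefore becomes

$$
-\sqrt\gamma\,\bar p-\frac{3}{8\pi}a^3\ell''(\dot\zeta-B)^2,
$$

where $\bar p$ is the background pressure.

The matter terms without $\delta\psi$ are

$$
\sqrt\gamma\,\big(n\bar\varepsilon_{,n}-\varepsilon(n)\big)=\sqrt\gamma\,\bar p-\tfrac32a^3(\varepsilon+p)\delta^2 .
$$

The two terms $\sqrt\gamma\,\bar p$ cancel. After integration by parts, the terms with $\delta\psi$ are

$$
-3a^3n\,\delta\psi\,(\dot\zeta+\dot\delta-B)-\frac{an\,k^2}{2\varepsilon_{,n}}\delta\psi^2 .
$$

Eliminating $\delta\psi$ turns them into $\frac92a^5(\varepsilon+p)(\dot\zeta+\dot\delta-B)^2/k^2$.

Under the spatial integral, $\tilde\kappa^{ij}\tilde\kappa_{ij}=6B^2$ and $\sqrt\gamma R=2ak^2\zeta^2$. To first order $R=4k^2\zeta/a^2$, and the Cotton tensor vanishes. Using (2), the action per mode is $(3/4\pi H_l^2)\int dt\,L$, with

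$$
L=\frac{a^3}2\Big[-\ell''(\dot\zeta-B)^2+fB^2+\frac6{x^2}(\dot\zeta+\dot\delta-B)^2-\frac2{a^4}\delta^2-\frac{k^2}{3a^2}(\xi^4-1)\zeta^2\Big].
$$

Without the two fluid terms this is the action of [6].

The momenta are $Q=6a^3(\dot\zeta+\dot\delta-B)/x^2$ and $\Pi=Q-a^3\ell''(\dot\zeta-B)$. The equation for $B$ is $a^3fB=\Pi$. The kinetic part of the Hamiltonian is then

$$
\frac1{2a^3}\Big[G\,\Pi^2-y^2(\Pi-Q)^2+\frac{x^2}6Q^2\Big].
$$

Adding the potential terms and multiplying by $a$ gives (5).

I define the mimetic dust density by $\frac23(\kappa\ell'-\ell)+\frac12R=8\pi(\varepsilon+\varepsilon_{\rm MDM})$. At low curvature this is the Einstein constraint. Linearizing it gives $D=2am/3$.

## Appendix B. Proofs of the theorems

I set $\hbar_l=1$. Root mean square amplitudes obey the triangle inequality, so Gronwall's inequality applies to them. In steps 1–4, the symbols $\lesssim$ and $\asymp$ hide constants depending only on $C_0$, $\bar s$ and $\sigma_0$.

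Let $A=(\sigma k^3)^{-1/2}$ and $\Omega=\xi^3\sqrt{b/3}/H$. At freeze-out of long waves this agrees asymptotically with the $\Omega$ of section 4. By (3),

$$
\Omega\lesssim\xi^3,\qquad \Omega(a'')\lesssim(a'/a'')^{3-\bar s/2}\,\Omega(a')\quad\text{for }a'\le a''. \tag{12}
$$

### Step 1. The adiabatic vacuum

The two frequencies can cross, so I use a form of the adiabatic expansion that needs no gap between them.

**Lemma.** *Let $\dot X=JW(t)X$, where $J$ is the symplectic matrix and $W>0$ has smallest normal frequency $\omega$. Suppose that $\|W^{-1/2}\dot WW^{-1/2}\|\lesssim H$ and $\|W^{-1/2}\ddot WW^{-1/2}\|\lesssim H^2$. Suppose also that*

$$
\Delta(t)=\sup_{t'\le t}\frac H\omega+\int_{-\infty}^t\frac{H^2}{\omega}\,dt'
$$

*is small and tends to zero as $t\to-\infty$. Then there is a unique evolving covariance $\Sigma$ with $\Sigma=(1+O(\Delta))\Sigma_0$ as quadratic forms, where $\Sigma_0$ is the covariance of the instantaneous ground state.*

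*Proof.* Covariances obey $\dot\Sigma=\mathcal L\Sigma:=JW\Sigma-\Sigma WJ$. Put $\mathcal R=(W-\tau J)^{-1}$ for real $\tau$. Normal coordinates show that, in units of $\hbar_l/2$,

$$
\Sigma_0=\frac1\pi\,{\rm PV}\!\int\mathcal R\,d\tau,\qquad \mathcal L\Sigma_0=0 .
$$

For any matrix $V$ one has $\mathcal L(\mathcal RV\mathcal R)=JV\mathcal R-\mathcal RVJ$. Take $V=J\mathcal R\dot W-\dot W\mathcal RJ$ and use $\partial_\tau\mathcal R=\mathcal RJ\mathcal R$. This gives

$$
\mathcal L(\mathcal RV\mathcal R)=-2\mathcal R\dot W\mathcal R-\partial_\tau(J\dot W\mathcal R+\mathcal R\dot WJ).
$$

Hence the symmetric matrix $\Sigma_1=\frac1{2\pi}\int\mathcal RV\mathcal R\,d\tau$ satisfies $\mathcal L\Sigma_1=\dot\Sigma_0$.

In normal coordinates at a given time, $\Sigma_0=1$, and

$$
\|W^{1/2}\mathcal RW^{1/2}\|\le1,\qquad \|W^{-1/2}JW^{-1/2}\|=\frac1\omega,\qquad
\|\mathcal RW^{1/2}\|^2=\|W^{1/2}\mathcal R\|^2=\max_i\frac{\omega_i}{\omega_i^2+\tau^2}.
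$$

The last expression has integral at most $2\pi$. Therefore $\|\Sigma_1\|\lesssim H/\omega$ and $\|\dot\Sigma_1\|\lesssim H^2/\omega$.

The sum $\Sigma_0+\Sigma_1$ solves the covariance equation up to the remainder $\dot\Sigma_1$. By Gronwall's inequality, its exact evolution from $t'$ to $t$ differs from its value at $t$ by a factor $\exp O(\int_{t'}^tH^2dt/\omega)$. Evolution preserves inequalities between covariances, so letting $t'\to-\infty$ gives existence and uniqueness. ∎

The same bounds show that a small relative change of $W$ produces a relative change of $\Sigma_0$ of the same order.

Apply the lemma to $\mathcal H/a$. Dropping the terms with $g$ and the gradient term leaves two oscillators, with frequencies $\Omega H$ and $\xi/(\sqrt3\sigma)$. The dropped terms have relative sizes $g/(\xi\sqrt b)$, $g/k^2$ and $\xi^{-4}$. For large $\xi$ they are all $O(1/\xi)$, as are their first two $N$-derivatives. By (12), the state therefore agrees with the decoupled ground state up to $O(\Omega^{-1/3})$.

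Let $a_1$ be the first time at which $\Omega$ equals a fixed large constant, chosen so that $a_1\ge1$ implies $k\ge1$. A subscript 1 denotes values at $a_1$. With $v=\Pi/k^2$, we have $|\zeta|\lesssim A$ for $a\le a_1$, and

$$
|\zeta_1|\asymp Ab_1^{1/4},\qquad |v_1|\asymp Aq\,b_1^{-1/4},\qquad |\delta_1|\asymp k^{1/2},\qquad |Q_1|\asymp k^{-1/2}. \tag{13}
$$

### Step 2. From freeze-out to the end of inflation

Suppose $a_1<1$. Then $q^3\sqrt{b_1}\asymp a_1^3$ and $b_1\gtrsim a_1^{\bar s}$, which give

$$
q\lesssim1,\qquad \sqrt{b_1}\gtrsim q^{3\bar s/(6-\bar s)}. \tag{14}
$$

In this step integrals run from $a_1$ to $a\le1$, and a bar denotes the supremum of an amplitude over that range. Any other fixed upper limit works equally well. Here $d\eta\asymp da/a^2$ and $g\asymp a^6$.

Let $(\delta_f,Q_f)$ be the free sound wave with the same data at $a_1$. A unit source in $\delta'$ at $a'$ produces a response of at most $1$ in $\delta$ and $O(\min(1/a',1/k))$ in $Q$. Duhamel's formula and Gronwall's inequality give

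$$
|Q-Q_f|\lesssim\frac{a^4(k^{-1/2}+k^2\bar v)}{1+k},\qquad |\delta-\delta_f|\lesssim\int a^4(k^{-1/2}+k^2\bar v)\,da . \tag{15}
$$

With $j=k^{-1/2}/(1+k)$ and $\hat k=\min(1,k)$, it follows that

$$
\Big|\int gQ\,d\eta\Big|\lesssim ja^5+\hat k^2\int a^4\bar v\,da .
$$

For $k\le1$ this is immediate. For $k\ge1$, substitute $Q=6k^{-2}[\delta'-g(\Pi-Q)]$ and integrate the $\delta'$ term by parts.

The other two equations in (6) now give

$$
\bar\zeta\lesssim|\zeta_1|+ja^5+\int w\,\bar v\,da,\qquad w=\frac{q^2b}{a^4}+\hat k^2a^4,\qquad \frac{dv}{da}=\frac{1-\xi^4}{3H}\zeta .
$$

Split $v=v_a+v_b$, where $v_b=\int\zeta\,da/3H$, so that $|v_b|\lesssim a\bar\zeta$. The integrals $\int wa\,da$ and $q^4\int wa^{-3}da$ are bounded. This follows from (12), because $q^2b/a^2\asymp(b\Omega)^{2/3}$ and $q^6b/a^6\asymp\Omega^2$.

Boundedness of the first integral lets us replace $\bar v$ by $\bar v_a$ in the bound for $\bar\zeta$. Insert the result into the equation for $v_a$ and exchange the order of integration:

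$$
\bar v_a\lesssim|v_1|+q^4a_1^{-3}|\zeta_1|+q^4j+q^4\int wa^{-3}\bar v_a\,da .
$$

By (13), the first three terms are $O(|v_1|)$. A second use of Gronwall's inequality gives

$$
\bar v_a\lesssim|v_1|,\qquad \bar\zeta\lesssim|\zeta_1|+ja^5+|v_1|\int w\,da . \tag{16}
$$

If $\bar s<4$, then $b\lesssim b^{3/4}$ and (3) imply

$$
|v_1|\,q^2\!\int\frac{b}{a^4}\,da\lesssim A\,a_1^3\int\frac{(b/b_1)^{3/4}}{a^4}\,da\lesssim A .
$$

Since $j\lesssim A$, in this case

$$
\bar\zeta\lesssim A+\hat k^2|v_1|,\qquad \bar v\lesssim A+|v_1|. \tag{17}
$$

### Step 3. Outside the horizon after inflation

Let $k<1$ and $1\le a\le1/k$. The vector $Y=(\zeta,\delta,Q/a,\Pi/a)$ obeys

$$
\partial_NY=\left[\begin{pmatrix}0&0&1&0\\0&0&-1&1\\0&-2&-1&0\\0&0&0&-1\end{pmatrix}+O(a^{-4}+x^2)\right]Y .
$$

The first column of the correction is $O(x^2)$. The constant matrix has eigenvalues $1,0,-1,-2$, and the correction is integrable in $N$. The propagator from $a'$ to $a$ is therefore $O(a/a')$.

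Let $M=k^{-1/2}+k^2\bar v(1)$. By (15) and Duhamel's formula,

$$
\big|Y-(\zeta(1),0,0,0)\big|\lesssim aM+x^2|\zeta(1)| . \tag{18}
$$

The growing eigenvector is $(1,-1,1,0)$. Its coefficient is $\frac13(Q/a-\Pi/a-2\delta)$, which equals $am/9$ up to the same corrections. Restarting Duhamel's formula at $a_0\in[1,a]$ gives

$$
\zeta(a)=\frac{a\,m(a_0)}9+O\Big(\big(a_0^{-4}+x^2+a_0/a\big)\,aM+|\zeta(1)|\Big). \tag{19}
$$

### Step 4. Inside the horizon after inflation

Let $a\ge\max(1,1/k,a_1)$, so that $\xi\lesssim1$ and $x\ge1$. Put $\mu=6g/k^2=O(x^{-2})$, and define $\tilde\zeta=\zeta-\mu\delta$ and $\tilde Q=Q+\mu\Pi$. From (6), exactly,

$$
\begin{aligned}
\tilde\zeta'&=\big[\sigma^2b/a^2-\mu g(1+\mu)\big]\Pi+\mu g\tilde Q-\mu'\delta,&\qquad \Pi'&=\tfrac13x^2(1-\xi^4)(\tilde\zeta+\mu\delta),\\
\delta'&=\tfrac16k^2(1-\mu)\tilde Q+\mu g\Pi,&\qquad \tilde Q'&=-2\delta+\mu'\Pi+\mu\Pi' .
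\end{aligned}
$$

Let $S=(\tilde\zeta,u)$ and $F=(\delta,k\tilde Q/\sqrt{12})$. The leading motion of $F$ is a rotation. With $U(\xi)$ the matrix in (8),

$$
\partial_NS=\big[U(\xi)+O(a^{-4}+x^{-2})\big]S+O(|F|/x^2),\qquad \partial_N|F|\le C\big(x|S|+|F|/x\big). \tag{20}
$$

The eigenvalues of $U(0)$ are $-1$ and $-2$. Measure $S$ in its eigenbasis, and put $E=|S|+C_1|F|/x^2$. For large enough $C_1$, the decay of $x^{-2}$ absorbs the forcing of $S$, and

$$
\partial_NE\le C(\xi^2+a^{-4}+x^{-1})E .
$$

The coefficient is integrable in $N$, uniformly in $k$. Hence $E$, and with it $|\zeta|$, is bounded by a constant times the initial value of $E$.

**Proof of Theorem 2(i).** There are three cases for the initial value of $E$.

- If $a_1\ge1$, then (13) gives $E\lesssim A$.
- If $a_1<1\le k$, then (15) and (17) give $E\lesssim A+|v_1|$.
- If $k<1$, then (17) and (18) give $E\lesssim A+k|v_1|$.

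In each case the same bound holds for $|\zeta|$ at earlier times. For $a_1<1$, equations (13) and (14) now yield

$$
\sup_a|\zeta|^2\lesssim A^2\big(1+\hat k^2q^{\,p_0}\big),\qquad p_0=\frac{12-5\bar s}{6-\bar s}.
$$

If $p_0\ge0$, the bracket is bounded because $q\lesssim1$. If $-2\le p_0<0$, then $\hat k^2q^{p_0}\le\sigma^{p_0}$. The condition $p_0\ge-2$ is $\bar s\le24/7$. Restoring $\hbar_l$ completes the proof. ∎

### Step 5. Long waves

**Proof of Theorems 1 and 4.** Fix the theory and let $k\to0$. Then $b_1\to0$, $a_1\asymp kb_1^{1/6}$, and $|\zeta_1|\asymp|\Pi_1|^{-1}\asymp k^{-3\nu}$. Put $A_*=\max(|\zeta_1|,|\Pi_1|)$, which diverges as $k\to0$. Equation (16) gives $\bar\zeta\lesssim A_*+ja^5$, and $M\asymp k^{-1/2}+|\Pi_1|$.

Rescale the four variables by their sizes (13), and consider a compact interval of $a/a_k$. The terms containing $g$ are $O(k^4)$ per e-fold, and the gradient term is $O(b_1^{2/3})$. The free sound wave is a rotation. By step 1 and Gronwall's inequality, the covariance converges to that of the solution (4) together with an independent free sound wave.

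Now continue from $a_2=La_k$, taking $k\to0$ first and then $L\to\infty$. The change of $v_a$ after $a_2$ is bounded by $q^4\int_{a_2}a^{-4}\bar\zeta\,da$, which is $o(|v_1|)$ by (12) and (16). Also $|v_b(a_2)|=o(|v_1|)$. Thus

$$
\Pi=\Pi_\infty+k^2v_b+o(|\Pi_1|).
$$

Integrate the first equation in (7). By (15), the terms $\delta(a_2)$ and $\int k^2Q\,d\eta/6$ are $o(A_*)$. The contribution of $v_b$ is bounded by $\int wa\bar\zeta\,da$. This is also $o(A_*)$, because $\int(b\Omega)^{2/3}dN\to0$ by dominated convergence. Therefore

$$
Z(a)=\zeta(a_2)+\int_{a_2}^a\frac{G\,k^2v_a}{a^4H}\,da+o(A_*).
$$

For $s<3$ the integral is $O(L^{s-3}A_*)+o(A_*)$, and $\zeta(a_2)$ approaches its frozen value. For $s>3$ the first term is $o(A_*)$, and the integral approaches $K(a)\Pi_\infty$. Together with (4), this gives $\mathcal P_Z$.

For tensors the argument is the same, with the fluid variables absent and $G$ in place of $\sigma^2b$. The sign of the gradient term was not used. Both spectra scale as $\lambda^{-2|\nu|}$, and their normalizations differ by $2\times24$, which gives $r$.

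At a small fixed $a$, equation (15) gives

$$
m=3(Q_0-\Pi_\infty)+O(a^4M)+o(M),
$$

where $Q_0$ is the value of $Q_f$ at $a=1$. By (7), $m$ changes by $o(M)$ on any fixed interval of $a$. Letting the small value of $a$ tend to zero gives $m=3(Q_0-\Pi_\infty)+o(M)$. The two terms are asymptotically uncorrelated, and $|Q_0|^2\simeq\sqrt3\,\hbar_l/k$. This proves (10). ∎

**Proof of Theorem 2(ii).** For $s>24/7$ we have just shown that $|m|\asymp M\asymp|\Pi_1|$ and $|\zeta(1)|\lesssim M$. In (19), choose $a_0$ large and $x$ small, both independent of $k$. Then $|\zeta(x/k)|\gtrsim|\Pi_1|/k$, and

$$
\sup_a\mathcal P_\zeta\gtrsim k|\Pi_1|^2\asymp k^{1+6\nu}=k^{(24-7s)/(6-s)}. \qquad ∎
$$

**Proof of Theorem 5.** The function $b$ in (11) satisfies (3) with $\bar s=2$ and $\beta=1$, uniformly in $\alpha$ and $\theta_0$. Theorem 2(i) gives the bound.

In the stated limit, $b(a_k)\simeq12e^{-\theta_k}\to0$, and $b(a)/b(a_k)\to(a/a_k)^{-4\alpha}$ on compact intervals of $a/a_k$. The tail integrals in the proof of Theorem 4 are controlled uniformly by (3), since $\bar s=2<3$. That proof therefore applies with $s=-4\alpha$, for which (4) remains valid.

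The first term in (10) is smaller than the second by a factor $O(k^4)$. By (18) and (7), $Z$ and $m$ keep their values as long as $ka\ll1$. ∎

### Step 6. Short waves

**Proof of Theorem 3.** Fix the theory and let $k\to\infty$. On a compact interval of $\xi>0$ we have $a\asymp k$ and $x\asymp k^2$.

Start at a large value $\xi_0$. There $|S|\asymp k^{-5/2}$ and $|F|\lesssim k^{1/2}+x|S|$. By (20), $|F|/x^2$ remains $O(k^{-7/2})$, so the equation for $k^{5/2}S$ converges to (8).

By step 1, the initial covariance agrees with the decoupled ground state up to $O(1/\xi_0)$, uniformly in $k$. The same holds for the vacuum of (8). Linear evolution preserves such relative bounds, so letting $\xi_0\to\infty$ proves convergence.

For $\beta=1$, equation (8) gives

$$
\partial_N\big[(1+\xi^2)\zeta^2+18u^2\big]=-2\xi^2\zeta^2-108u^2\le0 .
$$

For $\beta\to0$, use the variables $(\zeta,\beta u)$ and $\rho=\sqrt\beta\,\xi$. For $\beta\to\infty$, use $(\zeta,\sqrt\beta\,u)$ and $\rho=\xi$. On compact intervals of $\rho$, the matrix of the system becomes, respectively,

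$$
\frac1\beta\begin{pmatrix}0&6(\rho^2-1)\\-\rho^4/3&0\end{pmatrix}+O(1),\qquad
\sqrt\beta\begin{pmatrix}0&6\rho^2\\(1-\rho^4)/3&0\end{pmatrix}+O(1).
$$

Each is a system with a large parameter and a simple turning point at $\rho=1$. The eigenvalues are imaginary for $\rho>1$. For $\rho<1$ they are $\pm\rho^2\sqrt{2(1-\rho^2)}/\beta$ and $\pm\rho\sqrt{2\beta(1-\rho^4)}$, respectively.

By the standard WKB estimate [19], the logarithm of the norm of the propagator is, to leading order, the integral of the positive eigenvalue over $d\rho/\rho$. This integral is $I$. At $\rho=2$ the vacuum gives the two rescaled variables comparable variances and no degenerate direction. Its amplitude therefore grows with the same exponent. ∎
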